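# U-statistics of absolutely regular sequences: the optimal condition at every order of degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a functional limit theorem for U-statistics of β-mixing sequences, of any order and any order of degeneracy, with measurable Hilbert-valued kernels. The hypothesis is a single integral condition that combines the mixing rate with the tail of the kernel. It is optimal for every rate and every tail: whenever it fails, there is an example that is not even tight. For bounded kernels it reads $\sum_k\beta(k)<\infty$, whatever the order, although the normalized second moments may then diverge. We also prove a maximal inequality without logarithmic loss and a compact law of the iterated logarithm.

## 1. Introduction

Let $(X_i)_{i\in\mathbb Z}$ be strictly stationary, with marginal law $P$ on a measurable space $S$. We take the σ-field of $S$ to be countably generated, which is no restriction for a given kernel. Put $d_{TV}(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$. For $k\ge1$, the coefficient $\beta(k)$ is the distance $d_{TV}$ between the joint law of $(X_i)_{i\le0}$ and $(X_i)_{i\ge k}$ and the product of their laws.

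A *kernel* of order $m$ is a symmetric measurable map $h:S^m\to\mathbb H$, where $(\mathbb H,|\cdot|)$ is a separable real Hilbert space. A bold index $\mathbf i$ is a strictly increasing tuple of integers, and $P_{\mathbf i}$ is the law of $X_{\mathbf i}=(X_{i_1},X_{i_2},\dots)$. For finite $J\subset\mathbb Z$ put
$$U_J(h)=\sum_{\mathbf i\subset J}h(X_{\mathbf i}),\qquad U_n(h)=U_{\{1,\dots,n\}}(h).$$
The Hoeffding projections are $h_c(x_1,\dots,x_c)=(\delta_{x_1}-P)\cdots(\delta_{x_c}-P)P^{m-c}h$, and $\theta=h_0$. They satisfy
$$U_n(h)=\sum_{c=0}^m\binom{n-c}{m-c}U_n(h_c).\tag{1.1}$$
For $1\le r\le m$, we say that $h$ has *rank at least $r$* if $h_c(X_{\mathbf i})=0$ a.s. for all $\mathbf i$ and all $1\le c<r$. A kernel is *canonical* if its $P$-integral in each variable vanishes identically.

### Previous results

For independent data, a second moment suffices at every rank, both for the limit theorem (Hoeffding [17], Rubin–Vitale [21], Dynkin–Mandelbaum [12]) and for the law of the iterated logarithm (Arcones–Giné [2]).

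For sums of mixing variables ($m=1$), the optimal condition is due to Doukhan, Massart and Rio [11]. Bradley [7] gave further results on its sharpness, and Rio [20] proved the law of the iterated logarithm under it.

For β-mixing data and rank one, the theory begins with Yoshihara [23] and Denker–Keller [10]. Arcones [1] proved the central limit theorem under moments of order $p>2$ and the corresponding polynomial rate; see also [3, 8]. Giraudo imposed the condition of [11] on $h_1$ and obtained functional theorems under an additional mixing assumption. This assumption is $k^2\beta(k)\to0$ for Hilbert-valued kernels of order two [15], and $\sum k\beta(k)<\infty$ for real kernels of any order [16].

For rank at least two, the theorems known to us need further structure:

- Eagleson [13] assumes summable eigenvalues (see the correction in [6]).
- Babbel [4] treats order two when $\mathbb Eh(X_0,X_k)=0$ for all $k\ge1$.
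- Leucht [18] treats Lipschitz-type kernels of order two.
- Borisov and Bystrov [5] allow any order, but require ψ-mixing.
- Borisov and Volodko [6] require an absolutely summable orthogonal expansion of $h$. Their strong mixing rate grows with the order.
- Denker and Gordin [9] use kernels in projective tensor products.

Several of these results apply beyond absolute regularity. None of them identifies the condition needed for general measurable kernels of β-mixing data.

### New results

A *rate* is a nonincreasing sequence $b$ with $b(0)=1$ and $b(k)\to0$. We always assume $\beta(k)\le b(k)$ for $k\ge1$. Let $B,B_1,B_2,\dots$ be i.i.d. positive integers with $\mathbb P(B>k)=b(k)$, so that $\mathbb EB=\sum_{k\ge0}b(k)$. Put $W_s=B_1\cdots B_s$ and $W_0=1$. With $Q_Z(u)=\inf\{t\ge0:\mathbb P(|Z|>t)\le u\}$, define
$$\|Z\|_{(s)}^2=\int_0^1Q_{W_s}(u)\,Q_Z(u)^2\,du,\qquad \|h\|_{(s)}=\sup_{\mathbf i}\|h(X_{\mathbf i})\|_{(s)}.$$
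Thus $\|Z\|_{(0)}$ is the $L^2$ norm, and $\|Z\|_{(1)}<\infty$ is the Doukhan–Massart–Rio condition for the rate $b$.

To describe the limit, let
$$\Gamma(f,g)=\sum_{k\in\mathbb Z}\operatorname{Cov}(f(X_0),g(X_k)),\qquad \kappa=\sum_{k\ge1}\big(P_{(0,k)}-P\otimes P\big).$$
Let $G_t(f)$ be the centred Gaussian process with covariance $(s\wedge t)\Gamma(f,g)$, and let $I_{d,t}$ be the $d$-fold Wiener–Itô integral with respect to $G_t$. For a kernel $g$ of order $r$, let $\kappa^jg$ be obtained by integrating $2j$ of its variables against $\kappa^{\otimes j}$. Set
$$Z_t(g)=\sum_{0\le j\le r/2}\frac{t^j}{j!\,(r-2j)!}\,I_{r-2j,t}(\kappa^jg).$$
Section 4 shows that this process is well defined when $\|g\|_{(r)}<\infty$.

**Theorem 1 (limit theorem).** *Assume $\sum b(k)<\infty$. Let $h$ have order $m$ and rank at least $r$, and suppose that*
$$\lim_{M\to\infty}\|h1_{|h|>M}\|_{(r)}=0.\tag{1.2}$$
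*Then, in the Skorokhod space of $\mathbb H$-valued functions on $[0,1]$,*
$$n^{r/2-m}\Big(U_{\lfloor nt\rfloor}(h)-\binom{\lfloor nt\rfloor}{m}\theta\Big)\Longrightarrow\frac{t^{m-r}}{(m-r)!}\,Z_t(h_r).\tag{1.3}$$

Say that $h$ is *dominated by* $Y$ if $\mathbb P(|h(X_{\mathbf i})|>t)\le\mathbb P(Y>t)$ for all $\mathbf i$ and $t\ge0$.

**Theorem 2 (optimality).** *Fix $1\le r\le m$, any rate $b$, and any $Y\ge0$ with $0<\mathbb EY<\infty$. Consider all pairs $(X,h)$ in which $\beta\le b$ and $h$ is a real kernel of order $m$ and rank at least $r$, dominated by $Y$. The following are equivalent.*

1. *$\displaystyle\int_0^1Q_{B_1\cdots B_r}(u)\,Q_Y(u)^2\,du<\infty$.*
2. *For every such pair, the processes on the left of (1.3) converge in law.*
3. *For every such pair, the sequence $n^{r/2-m}\big(U_n(h)-\binom nm\theta\big)$ is tight.*

In the standard cases, the condition takes the following form.

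| Case | Optimal condition at rank $r$ |
|---|---|
| $Y$ bounded | $\sum b(k)<\infty$ |
| $b$ finitely supported | $\mathbb EY^2<\infty$ |
| $b(k)=e^{-ak}$, $a>0$ | $\mathbb E[Y^2(\log_+Y)^r]<\infty$ |
| $b(k)=(k+1)^{-a}$, $a>1$ | $\int_0^1\big(u^{-1}\log^{r-1}(e/u)\big)^{1/a}Q_Y(u)^2\,du<\infty$ |

Condition (1.2) also holds if $\sup_{\mathbf i}\mathbb E|h(X_{\mathbf i})|^p<\infty$ and $\sum k^{2/(p-2)}b(k)<\infty$ for some $p>2$. Indeed, $W_r$ then lies in $L^{p/(p-2)}$ and Hölder's inequality applies. So the classical condition for sums suffices at every order and every rank.

The main tool is the following inequality.

**Theorem 3 (maximal inequality).** *Assume $\sum b(k)<\infty$. For integers $1\le c\le m$, $0\le s\le c$ and $1\le q\le\sqrt n$, every kernel with $\|h\|_{(s)}<\infty$, and every $x>0$,*
$$\mathbb P\Big(\max_{k\le n}|U_k(h_c)|>x\Big)\le C\,\frac{n^cq^{c-s}\|h\|_{(s)}^2}{x^2}+C\,\frac nq\,b(q),$$
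*where $C$ depends only on $m$ and $\sum b(k)$.*

Let $R_k=U_k(h)-\binom km\theta-\binom{k-1}{m-1}U_k(h_1)$ be the error of Hoeffding's linear approximation.

**Corollary 4.** *Assume $\sum\beta(k)<\infty$. Suppose either that $p=2$ and $\sup_{\mathbf i}\mathbb E|h(X_{\mathbf i})|^2<\infty$, or that $p>2$ and $\sup_{\mathbf i,t}t^p\,\mathbb P(|h(X_{\mathbf i})|>t)<\infty$. Then*
$$\max_{k\le n}\big(|R_k|+|\mathbb ER_k|\big)=o_{\mathbb P}(n^{m-1+1/p}).$$

Consequently, the three theorems of [16] (central limit theorem, and invariance principles in $C[0,1]$ and in Hölder spaces) hold with $\sum k\beta(k)<\infty$ replaced by $\sum\beta(k)<\infty$. The logarithmic moment assumed there for $C[0,1]$ is not needed.

For bounded $f$, let $\Gamma_f$ be the signed measure $A\mapsto\Gamma(1_A,f)$.

**Theorem 5 (law of the iterated logarithm).** *Assume $\sum b(k)<\infty$. Let $h$ be real, of rank at least $r$, and dominated by $Y$ with $\|Y\|_{(r)}<\infty$. If $r\ge2$, assume also one of the following:*

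- *$Y$ is bounded;*
- *$b(k)=O(k^{-a})$ for some $a>1$, and $\|Y\sqrt{\log_+Y}\|_{(r)}<\infty$.*

*Then almost surely the sequence*
$$\Big(\frac n{2\log\log n}\Big)^{r/2}\Big(\binom nm^{-1}U_n(h)-\theta\Big)$$
*is bounded, and its set of limit points is the closure of*
$$\Big\{\binom mr\int h_r\,d\Gamma_f^{\otimes r}:\ f\text{ bounded},\ \Gamma(f,f)\le1\Big\}.$$

We do not claim that the extra assumptions for unbounded kernels in Theorem 5 are necessary.

**Method.** Bounding the second moment of $U_n$ cannot prove Theorem 1, because for bounded canonical kernels such a bound requires $b(k)=O(k^{-m})$ (see Section 5). Instead, we write $U_n$ exactly as a signed sum of boundedly many U-statistics on separated blocks of length about $\sqrt n$. We make the blocks independent before taking any moment. The estimates for one block are weighted $L^2$ inequalities, and these tensorize. This is where the product $B_1\cdots B_r$ comes from.

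## 2. Preliminaries

Except in Section 5, we assume $\mathbb EB<\infty$. Constants $C$ depend only on $m$ and $\mathbb EB$. In particular, they do not depend on the Hilbert space. We write $\|g\|_\nu$ for the $L^2(\nu)$ norm.

### Total variation

Let $J_1<\dots<J_N$ be finite sets, with consecutive sets at distance at least $k$. Splitting off one set at a time gives the classical bound
$$d_{TV}\Big(\mathcal L(X_{J_1},\dots,X_{J_N}),\bigotimes_j\mathcal L(X_{J_j})\Big)\le(N-1)b(k).\tag{2.1}$$
If two finite sets $I,I'$, possibly interlaced, are at distance $k\ge0$, then
$$d_{TV}\big(\mathcal L(X_I,X_{I'}),\mathcal L(X_I)\otimes\mathcal L(X_{I'})\big)\le2(|I|+|I'|)\,b(k).\tag{2.2}$$
For $k=0$ this is trivial. Otherwise, cut $I\cup I'$ into maximal runs of points from the same set, and use (2.1) to compare both laws with the product over the runs.

A *split law* is a product $P_{\mathbf i^1}\otimes\dots\otimes P_{\mathbf i^d}$. By (2.1), it is a total variation limit of laws $P_{\mathbf i}$. Hence, by Fatou's lemma, bounds on the tails, moments or norms $\|\cdot\|_{(s)}$ of $h(X_{\mathbf i})$ that are uniform in $\mathbf i$ also hold for $h$ under every split law. In particular, if $\sup_{\mathbf i}\mathbb E|h(X_{\mathbf i})|<\infty$, each $h_c$ is defined almost everywhere for every split law. These facts use only $b(k)\to0$.

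### Weights

For nonnegative integrable variables, write $w\prec W$ if $\mathbb E(w-t)_+\le\mathbb E(W-t)_+$ for all $t\ge0$. This is the increasing convex order. We use three standard facts:

- $\mathbb E[w\mid\mathcal G]\prec w$ for every σ-field $\mathcal G$.
- The order is preserved by products of independent variables.
- If $w\prec W$ and $Z\ge0$, then $\mathbb E[wZ]\le\int_0^1Q_WQ_Z$ (the Hardy–Littlewood inequality and Hardy's lemma).

It follows that $\|Z\|_{(s)}^2=\sup\{\mathbb E[w|Z|^2]:w\prec W_s\}$. For equality, couple $W_s$ monotonically with $|Z|$ and take $w=\mathbb E[W_s\mid Z]$. So $\|\cdot\|_{(s)}$ is a norm, and conditional expectations contract it. Now $h_c(X_{\mathbf i})$ is a signed sum of $2^c$ conditional expectations of $h$ under split laws. Therefore
$$\|h_c\|_{(s)}\le2^c\|h\|_{(s)}.\tag{2.3}$$

Let $\ell\in\{1,2,\dots,\infty\}$. Call a measure on $S^a$ *$\ell$-admissible* if it is a countable sum $\sum_\omega p_\omega w_\omega\mu_\omega$ in which

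- $p_\omega\ge0$ and $\sum p_\omega\le1$;
- each $\mu_\omega$ is a split law;
- the density $w_\omega$ satisfies $w_\omega\prec B\wedge\ell$ under $\mu_\omega$.

Such a measure has mass at most $\mathbb EB$. If $\nu$ is a measure on $S^m$ that is a product of $\ell$-admissible measures, then
$$\|h\|_\nu^2\le\ell^{m-s}\|h\|_{(s)}^2\qquad(0\le s\le m),\tag{2.4}$$
with $\infty^0=1$. Indeed, $\nu$ is a mixture of split laws carrying weights $w\prec\prod_{j\le m}(B_j\wedge\ell)\le\ell^{m-s}W_s$.

**Lemma 6.** *Let $(k_\omega)$ be a family of integers in $[0,\ell)$ that takes each value at most $K$ times.*

*(a) If $0\le w_\omega\le1$ are random variables on one space and $\mathbb Ew_\omega\le b(k_\omega)$, then $K^{-1}\sum w_\omega\prec B\wedge\ell$.*

*(b) Let $\eta_\omega$ be measures on $S^a$ of mass at most $b(k_\omega)$, with $0\le\eta_\omega\le\mu_\omega$ for split laws $\mu_\omega$. There is an $\ell$-admissible $\nu$ such that, for all $g$,*
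$$\sum_\omega\int|g|\,d\eta_\omega\le2K\sqrt{\mathbb EB}\;\|g\|_\nu.$$

*Proof.* Put $T_k=\sum_{k\le l<\ell}b(l)=\mathbb E(B\wedge\ell-k)_+$.

(a) Let $w=K^{-1}\sum w_\omega$. For an integer $t\ge0$ we have $(w-t)_+\le K^{-1}\sum_{k_\omega\ge t}w_\omega$, so $\mathbb E(w-t)_+\le T_t$. Between consecutive integers, $t\mapsto\mathbb E(w-t)_+$ is convex and $t\mapsto\mathbb E(B\wedge\ell-t)_+$ is affine. This proves (a).

(b) Discard the indices with $b(k_\omega)=0$. Writing $k=k_\omega$, set
$$p_\omega=\frac{b(k)}{2K\sqrt{T_k\,\mathbb EB}},\qquad w_\omega=\frac{T_k}{b(k)}\frac{d\eta_\omega}{d\mu_\omega}.$$
Since $b(k)/\sqrt{T_k}\le2(\sqrt{T_k}-\sqrt{T_{k+1}})$, we have $\sum p_\omega\le1$. The density $d\eta_\omega/d\mu_\omega$ lies in $[0,1]$ and has mean at most $b(k)$. Hence
$$w_\omega\prec\frac{T_k}{b(k)}1_{B>k}\le\mathbb E[B\wedge\ell\mid1_{B>k}]\prec B\wedge\ell.$$
So $\nu=\sum p_\omega w_\omega\mu_\omega$ is $\ell$-admissible. By Cauchy–Schwarz,
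$$\int|g|\,d\eta_\omega\le\sqrt{b(k)}\,\|g\|_{\eta_\omega}=2K\sqrt{\mathbb EB}\;p_\omega\|g\|_{w_\omega\mu_\omega}.$$
Sum over $\omega$ and apply Cauchy–Schwarz again. ∎

## 3. Proof of the maximal inequality

Fix $\ell<\infty$. A *cell* is a subset of an interval of $\ell$ consecutive integers.

### 3.1 One cell

**Lemma 7.** *For each $1\le a\le m$ there is an $\ell$-admissible measure $\nu_a$ on $S^a$ such that the following hold for every cell $J$ and every bounded Hilbert-valued kernel $g$ of order $a$.*

*(a) $\mathbb EU_J(|g|)\le C\ell^a\|g\|_{\nu_a}$.*

*(b) $\mathbb E|U_J(g)-\mathbb EU_J(g)|^2\le C\ell^{2a-1}\|g\|_{\nu_a}^2$.*

*(c) If $g$ is canonical, then $|\mathbb EU_J(g)|\le C\ell^{a-1}\|g\|_{\nu_a}$, and $\mathbb EU_J(g)=0$ when $a=1$.*

For $a=1$, part (b) is the variance inequality of Delyon and Viennet [22].

*Proof.* By stationarity, assume $J\subset\{1,\dots,\ell\}$. Below, $\mathbf i$ and $\mathbf j$ range over all increasing $a$-tuples in $\{1,\dots,\ell\}$. We find one admissible measure for each part, independent of $J$ and $g$, and let $\nu_a$ be their average.

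(a) Use $\ell^{-a}\sum_{\mathbf i}P_{\mathbf i}$ and Cauchy–Schwarz.

(b) Let $\chi_{\mathbf{ij}}=\mathcal L(X_{\mathbf i},X_{\mathbf j})-P_{\mathbf i}\otimes P_{\mathbf j}$. By $2|\langle u,v\rangle|\le|u|^2+|v|^2$ and symmetry, the left side is at most
$$\sum_{\mathbf i,\mathbf j}\int|g(x)|^2\,d|\chi_{\mathbf{ij}}|(x,y).$$
The first marginal of $|\chi_{\mathbf{ij}}|$ is at most $2P_{\mathbf i}$. By (2.2), its mass is at most $8a\,b(k)$, where $k$ is the distance between the sets $\mathbf i$ and $\mathbf j$. So this marginal equals $8a\,w_{\mathbf{ij}}P_{\mathbf i}$, where $0\le w_{\mathbf{ij}}\le1$ and $\int w_{\mathbf{ij}}\,dP_{\mathbf i}\le b(k)$.

Given $\mathbf i$ and $k$, there are at most $K=2a^2\ell^{a-1}$ such tuples $\mathbf j$. By Lemma 6(a), $w_{\mathbf i}=K^{-1}\sum_{\mathbf j}w_{\mathbf{ij}}\prec B\wedge\ell$. The measure $\ell^{-a}\sum_{\mathbf i}w_{\mathbf i}P_{\mathbf i}$ therefore works.

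(c) The case $a=1$ is clear. For $a\ge2$, write $\mathbf i=(\mathbf i',i_a)$ and $k=i_a-i_{a-1}$. Since $g$ is canonical,
$$\mathbb Eg(X_{\mathbf i})=\int g\,d(P_{\mathbf i}-P_{\mathbf i'}\otimes P).$$
The positive and negative parts of this signed measure have mass at most $b(k)$, and each is bounded by a split law. Apply Lemma 6(b) with $K=2\ell^{a-1}$. ∎

### 3.2 Independent cells

Let $J_1<\dots<J_N$ be cells with union $J$, and let $D\ge\max(N\ell,\ell^2)$. Under $\mathbb P^*$, let the vectors $X_{J_j}$ be independent, each with its original law. Write $\mathbb E^*_j$ for conditional expectation given the first $j$ cells. Define
$$\rho_0=1,\qquad\rho_m=\sum_{a=1}^m\rho_{m-a}\otimes\nu_a.$$
Thus $\rho_m$ is a sum of $2^{m-1}$ products of $\ell$-admissible measures.

**Proposition 8.** *Let $h$ be bounded and canonical of order $m$, and let $U^*=\max_k|U_{J\cap(-\infty,k]}(h)|$. Then*
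$$\mathbb E^*(U^*)^2\le CD^m\|h\|_{\rho_m}^2.$$

*Proof.* We use induction on $m$, for all Hilbert spaces at once. For $1\le a<m$ and $y\in S^a$, put
$$g_j^a(y)=U_{J_1\cup\dots\cup J_{j-1}}(h(\cdot,y)),$$
and put $g_j^m=h$. The random kernel $g_j^a$ is canonical and depends only on the first $j-1$ cells. Set
$$\Lambda_a=\max_j\|g_j^a\|_{\nu_a},\qquad d_j^a=U_{J_j}(g_j^a)-\mathbb E^*_{j-1}U_{J_j}(g_j^a).$$
Define $\tilde d_j^a$ in the same way, with $|g_j^a|$ in place of $g_j^a$.

Classify a tuple by the last cell it meets and by the number $a$ of its points in that cell. For $k\in J_j$ this gives
$$U_{J\cap(-\infty,k]}(h)=\sum_{a=1}^m\Big(\sum_{l<j}U_{J_l}(g_l^a)+U_{J_j\cap(-\infty,k]}(g_j^a)\Big).$$
By Lemma 7(c), the conditional means of the terms $U_{J_l}(g_l^a)$ vanish if $a=1$. If $a\ge2$, their norms sum to at most $CN\ell^{a-1}\Lambda_a\le CD^{a/2}\Lambda_a$. By Lemma 7(a), the last term has norm at most
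$$U_{J_j}(|g_j^a|)\le|\tilde d_j^a|+CD^{a/2}\Lambda_a.$$
Therefore
$$U^*\le\sum_{a=1}^m\Big(CD^{a/2}\Lambda_a+\max_j\Big|\sum_{l\le j}d_l^a\Big|+\max_j|\tilde d_j^a|\Big).\tag{3.1}$$
Lemma 7(b) gives
$$\sum_j\mathbb E^*_{j-1}\big(|d_j^a|^2+|\tilde d_j^a|^2\big)\le CN\ell^{2a-1}\Lambda_a^2\le CD^a\Lambda_a^2.\tag{3.2}$$
By Doob's inequality, $\mathbb E^*(U^*)^2\le C\sum_aD^a\,\mathbb E^*\Lambda_a^2$.

We have $\Lambda_m=\|h\|_{\nu_m}$. For $a<m$, $g_j^a$ is the U-statistic of the bounded canonical kernel $x\mapsto h(x,\cdot)$. This kernel has order $m-a$ and takes values in the Hilbert space $L^2(\nu_a;\mathbb H)$. By induction,
$$\mathbb E^*\Lambda_a^2\le CD^{m-a}\|h\|^2_{\rho_{m-a}\otimes\nu_a}.$$
Summing over $a$ completes the proof. ∎

### 3.3 Reduction to independent cells

Let $h$ be bounded and canonical of order $m$, and let $q\le\sqrt n$. Cut $\{1,\dots,n\}$ into consecutive blocks of length $q$, the last possibly shorter. Colour the blocks cyclically with $m+1$ colours. For a set $A$ of colours, let $J^A$ be the set of indices whose colour lies in $A$. Then, for all $k\le n$,
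$$U_k(h)=\sum_{A\text{ proper}}(-1)^{m-|A|}\,U_{J^A\cap[1,k]}(h).\tag{3.3}$$
To see this, note that the colours of an $m$-tuple form a proper subset $A_0$ of the colours. The sum of $(-1)^{m-|A|}$ over all $A\supset A_0$ is zero, and the full set contributes $-1$. So each tuple is counted exactly once.

Fix a proper set $A$ and a colour outside it. The blocks of that colour cut $J^A$ into $N\le\lceil n/q\rceil$ cells, with $\ell=mq$, at mutual distance greater than $q$. We may take $D=2m^2n$. By (2.1), making these cells independent changes any probability by at most $(n/q)b(q)$. We do this separately for each $A$. Writing $U_A^*$ for the maximum associated with $J^A$, we obtain
$$\mathbb P\Big(\max_{k\le n}|U_k(h)|>x\Big)\le\sum_{A\text{ proper}}\Big(\mathbb P^*(U_A^*>2^{-m-1}x)+\frac nq\,b(q)\Big).\tag{3.4}$$

*Proof of Theorem 3.* If $h$ is bounded, then $h_c$ is bounded and canonical. Apply (3.4) and Proposition 8 at order $c$, followed by (2.4) and (2.3).

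In general, apply this bound to $h1_{|h|\le M}$, whose norm is at most $\|h\|_{(s)}$. As $M\to\infty$, we have $(h1_{|h|\le M})_c(X_{\mathbf i})\to h_c(X_{\mathbf i})$ in $L^1$ for each $\mathbf i$. So the bound passes to the limit. ∎

## 4. Proof of Theorem 1

We use two known results on sums. Let $f$ be real and centred with $\|f\|_{(1)}<\infty$.

- The process $n^{-1/2}U_{\lfloor nt\rfloor}(f)$ converges in law to a Brownian motion of variance $\Gamma(f,f)$ [11].
- Almost surely, $\limsup_n U_n(f)/\sqrt{2n\log\log n}=\Gamma(f,f)^{1/2}$ [20]. This is used in Section 7.

The first convergence holds jointly for finitely many bounded $f$. Indeed, tightness holds coordinatewise, each increment is asymptotically Gaussian by the Cramér–Wold device, and disjoint increments are asymptotically independent by (2.1).

**Step 1: the limit is well defined.** For $k\ge0$ let $\kappa_k=\mathcal L(X_0,X_k)-P\otimes P$. Let $\gamma$ be the sum, over $k\ge0$, of the two marginals of $|\kappa_k|$. Each marginal is at most $2P$ and has mass at most $2b(k)$. By Lemma 6(a), $\gamma/4$ is $\infty$-admissible. Moreover,
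$$\Gamma(f,f)\le2\sum_{k\ge0}\int|f(x)f(y)|\,d|\kappa_k|\le\|f\|_\gamma^2.$$
So $L^2(\gamma)$ maps contractively into the Hilbert space defined by $\Gamma$, and the same holds for tensor powers. Hence $I_{d,t}(g)$ is defined for symmetric $g\in L^2(\gamma^{\otimes d};\mathbb H)$. It is a continuous martingale in $t$, and
$$\mathbb E\sup_{t\le1}|I_{d,t}(g)|^2\le4\,d!\,\|g\|^2_{\gamma^{\otimes d}}.$$
Our normalization is $\sum_dz^dI_{d,t}(f^{\otimes d})/d!=\exp\big(zG_t(f)-z^2t\,\Gamma(f,f)/2\big)$.

Apply Lemma 6(b) to the positive and negative parts of the $\kappa_k$, $k\ge1$. This gives an $\infty$-admissible $\tau$ on $S^2$ with $\int|g|\,d|\kappa|\le C\|g\|_\tau$. Use this in $j$ pairs of variables in turn, and then use (2.4). For $g$ of order $r$ we get
$$\|\kappa^jg\|_{\gamma^{\otimes(r-2j)}}\le C\|g\|_{\gamma^{\otimes(r-2j)}\otimes\tau^{\otimes j}}\le C\|g\|_{(r)}.$$
Thus $Z(g)$ is a well-defined continuous process, and
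$$\mathbb E\sup_{t\le1}|Z_t(g)|^2\le C\|g\|_{(r)}^2.\tag{4.1}$$

**Step 2: elementary kernels.** Call $g$ *elementary* if it is a finite sum of kernels $v\,f^{\otimes m}$, with $v\in\mathbb H$ and $f$ real and bounded. Then $g_r$ is a finite sum of kernels $v\,f^{\otimes r}$ with $f$ bounded and centred. For such $f$ we use, as in [12], the identity of formal power series
$$\sum_rz^rU_k(f^{\otimes r})=\prod_{i\le k}(1+zf(X_i))=\exp\Big(\sum_{d\ge1}\frac{(-1)^{d-1}z^d}{d}\sum_{i\le k}f(X_i)^d\Big).\tag{4.2}$$
Take $k=\lfloor nt\rfloor$ and replace $z$ by $z/\sqrt n$. The normalized power sum with $d=1$ converges to $G_t(f)$. The one with $d=2$ converges uniformly to $tPf^2$, by the ergodic theorem. Those with $d\ge3$ tend uniformly to zero.

Since $\Gamma(f,f)=Pf^2+2\kappa(f\otimes f)$, the process $n^{-r/2}U_{\lfloor nt\rfloor}(f^{\otimes r})$ converges to the coefficient of $z^r$ in
$$\exp\big(zG_t(f)-z^2t\,\Gamma(f,f)/2\big)\,\exp\big(z^2t\,\kappa(f\otimes f)\big).$$
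That coefficient is $Z_t(f^{\otimes r})$. By joint convergence, $n^{-r/2}U_{\lfloor nt\rfloor}(g_r)\Rightarrow Z_t(g_r)$ for every elementary $g$.

**Step 3: under (1.2), $h$ is a $\|\cdot\|_{(r)}$-limit of elementary kernels.** By (1.2), we may assume $|h|\le M$. Fix $\delta\in(0,1/2)$ and choose $K$ with $m\,b(K)\le\delta$. Cut $\mathbf i$ at its gaps of length at least $K$. By (2.1) and stationarity, every $P_{\mathbf i}$ is within $\delta$, in total variation, of a member of a fixed finite list of split laws. Let $\mu$ be the sum of the images of these laws under all permutations of the coordinates.

By martingale convergence, there is a finite partition $\mathcal A$ of $S$ such that $g=\mathbb E_\mu[h\mid\mathcal A^{\otimes m}]$ satisfies $\mu(|h-g|>\delta)\le\delta$. We set $g=0$ on null atoms. Then $|g|\le M$, and $g$ is symmetric and constant on products of atoms. By polarization, $g$ is elementary. For every $\mathbf i$ we have $P_{\mathbf i}(|h-g|>\delta)\le2\delta$, so
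$$\|h-g\|_{(r)}^2\le\delta^2\,\mathbb EW_r+4M^2\int_0^{2\delta}Q_{W_r}(u)\,du.$$
This tends to zero with $\delta$.

**Step 4: conclusion.** Take $q=\lfloor\sqrt n\rfloor$. Since $b$ is monotone and summable, $(n/q)b(q)\to0$. Theorem 3 with $c=s=r$ gives
$$\limsup_n\mathbb P\Big(\max_{k\le n}|U_k(h_r-g_r)|>\varepsilon n^{r/2}\Big)\le C\varepsilon^{-2}\|h-g\|_{(r)}^2.$$
Together with (2.3), (4.1) and Steps 2 and 3, this proves that $n^{-r/2}U_{\lfloor nt\rfloor}(h_r)\Rightarrow Z_t(h_r)$.

For $c>r$, Theorem 3 with $s=r$ gives
$$\mathbb P\Big(\max_{k\le n}|U_k(h_c)|>\varepsilon n^{c-r/2}\Big)\le C\varepsilon^{-2}n^{-(c-r)/2}\|h\|_{(r)}^2+C\,q\,b(q).\tag{4.3}$$
This tends to zero. Finally, $n^{r-m}\binom{\lfloor nt\rfloor-r}{m-r}\to t^{m-r}/(m-r)!$ uniformly, so (1.3) follows from (1.1). ∎

## 5. Proof of Theorem 2

Suppose that condition 1 holds. Since $Q_Y$ is bounded below near $0$, we have $\mathbb EW_r<\infty$, so $\sum b(k)<\infty$. Dominated convergence gives (1.2). Thus 1 implies 2 by Theorem 1, and 2 clearly implies 3.

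Now suppose that $\|Y\|_{(r)}=\infty$. We construct a pair that violates 3.

**The sequence.** Let $\lambda=1/\big(2\binom mr\big)$. Take mutually independent variables $L_s,\xi_s,\epsilon_s$ for $s\in\mathbb Z$. Here $\xi_s$ is uniform on $[0,1)$, $\epsilon_s$ is a symmetric sign, and
$$\mathbb P(L_s=l)=\lambda\,\mathbb P(B=l)/l\qquad(l\ge1),$$
with the remaining mass at $0$. Let $I_s=\{s,\dots,s+L_s-1\}$. The expected number of these intervals containing a given point is $\mathbb EL_0=\lambda$.

If $i$ is covered, let $o(i)$ be the least $s$ with $i\in I_s$, and put $X_i=(L_{o(i)},\xi_{o(i)},\epsilon_{o(i)})$. Otherwise put $X_i=*$. This sequence is stationary.

The past $(X_i)_{i\le0}$ depends only on the sites $s\le0$. The future $(X_i)_{i\ge k}$ agrees with the sequence built from the sites $s\ge1$ alone, unless some $I_s$ with $s\le0$ reaches $k$. That event has probability at most
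$$\sum_{j\ge0}\mathbb P(L_0>k+j)\le\mathbb E[L_0;L_0>k]=\lambda b(k).$$
Hence $\beta(k)\le2\lambda b(k)\le b(k)$.

**The kernel.** Write $W=W_r$, and let $V$ be an independent uniform variable on $[0,1)$. Put
$$\varphi(w,v)=Q_Y\big(\mathbb P(W>w)+v\,\mathbb P(W=w)\big),$$
with value $0$ when the argument of $Q_Y$ is $0$. At $(w,v)=(W,V)$, this argument is uniform, and $Q_W$ maps it to $W$. Thus $\varphi(W,V)$ has the law of $Y$, and
$$\mathbb E[W\varphi(W,V)^2]=\|Y\|_{(r)}^2=\infty.\tag{5.1}$$
For points $x_u=(l_u,\xi_u,\epsilon_u)$ with distinct $\xi_u$, define
$$f(x_1,\dots,x_r)=\epsilon_1\cdots\epsilon_r\,\varphi\big(l_1\cdots l_r,\ \xi_1+\dots+\xi_r\bmod1\big).$$
In all other cases put $f=0$.

If $f(X_{\mathbf i})\ne0$, the sites $o(i_1),\dots,o(i_r)$ are distinct. There are $l$ starting sites from which an interval of length $l$ covers a given point. A union bound over the sites gives
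$$\mathbb P(|f(X_{\mathbf i})|>t)\le\sum_{l_1,\dots,l_r}\Big(\prod_ul_u\mathbb P(L_0=l_u)\Big)\mathbb P\big(\varphi(l_1\cdots l_r,V)>t\big)=\lambda^r\,\mathbb P(Y>t).$$

Let $h(x_1,\dots,x_m)$ be the average of $f$ over the $\binom mr$ subsets of $r$ arguments. By the choice of $\lambda$, $h$ is dominated by $Y$. Integrating $f$ against $P$ in any one variable gives zero, by symmetry of the sign. So $\theta=0$ and $h$ has rank at least $r$. Since $U_n(h)=\binom mr^{-1}\binom{n-r}{m-r}U_n(f)$, it suffices to show that $n^{-r/2}U_n(f)$ is not tight.

**Failure of tightness.** Let $N_s=\#\{1\le i\le n:o(i)=s\}$, and let $\varphi_{\mathbf s}=\varphi(\prod_uL_{s_u},\sum_u\xi_{s_u}\bmod1)$. Then
$$U_n(f)=\sum_{s_1<\dots<s_r}\epsilon_{s_1}\cdots\epsilon_{s_r}\,N_{s_1}\cdots N_{s_r}\,\varphi_{\mathbf s}.$$
Given $(L,\xi)$, this is a Rademacher chaos of degree $r$ with variance $\Sigma_n^2=\sum_{\mathbf s}N_{s_1}^2\cdots N_{s_r}^2\varphi_{\mathbf s}^2$. By Bonami's inequality, its fourth moment is at most $9^r\Sigma_n^4$. The Paley–Zygmund inequality then gives
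$$\mathbb P\big(|U_n(f)|\ge\Sigma_n/2\big)\ge\tfrac9{16}\,9^{-r}.$$
It remains to show that $n^{-r}\Sigma_n^2\to\infty$ in probability.

Call $s$ *free* if no $I_{s'}$ with $s'<s$ contains $s$. This event is independent of $L_s$ and has probability $\pi\ge1-\lambda$. If $s$ is free and $I_s\subset[1,n]$, then $N_s=L_s$.

Fix $K$, and let $F_n$ be the set of free $s\in[1,n-K]$ with $1\le L_s\le K$. Then
$$\Sigma_n^2\ge\Xi_n:=\sum_{\mathbf s\subset F_n}L_{s_1}^2\cdots L_{s_r}^2\,(\varphi_{\mathbf s}^2\wedge K).$$
Given $L$, the summands are bounded, and those with disjoint index sets are independent. So the conditional variance of $\Xi_n$ is $O(n^{2r-1})$. By the ergodic theorem, for $1\le l\le K$,
$$\frac1n\#\{s\in F_n:L_s=l\}\to\frac{\pi\lambda\,\mathbb P(B=l)}{l}\quad\text{a.s.}$$
Consequently, in probability,
$$n^{-r}\Xi_n\to\frac{(\pi\lambda)^r}{r!}\,\mathbb E\Big[W\big(\varphi(W,V)^2\wedge K\big);\ \max_{u\le r}B_u\le K\Big].$$
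By (5.1), the right side tends to infinity with $K$. ∎

**Remark (divergence of moments).** For the same sequence, let $h$ be the product of the signs of its $m$ arguments, where $*$ has sign $0$. This kernel is bounded and canonical. With probability $\pi\,\mathbb E(L_0-n+1)_+\ge\lambda b(2n)/4$, some free site $s$ has $I_s\supset[1,n]$. On that event $|U_n(h)|=\binom nm$. Hence $n^{-m}\mathbb EU_n(h)^2$ is unbounded unless $b(n)=O(n^{-m})$, whereas Theorem 1 applies as soon as $\sum b(n)<\infty$.

## 6. Proof of Corollary 4

Take $b=\beta$. Here constants $C'$ may also depend on $p$ and on the assumed moment bound. For all $M>0$ and every split law $\mu$,
$$\int_{|h|>M}|h|^2\,d\mu\le C'M^{2-p},\qquad\int_{|h|>M}|h|\,d\mu\le C'M^{1-p}.$$
Since $k\,b(k)\to0$, we can choose $q=o(\sqrt n)$ with $(n/q)b(q)\to0$.

Let $c\ge2$ and $M=q^{c/p}$. Apply Theorem 3 to $h1_{|h|\le M}$ with $s=c$, and to $h1_{|h|>M}$ with $s=0$. This gives
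$$\mathbb P\Big(\max_{k\le n}|U_k(h_c)|>x\Big)\le C'x^{-2}n^cq^{2c/p}+o(1).$$
Now $n^cq^{2c/p}=o(n^{c+c/p})$ and $c+c/p\le2(c-1+1/p)$. So $\max_{k\le n}|U_k(h_c)|=o_{\mathbb P}(n^{c-1+1/p})$.

For the means, let $j=i_c-i_{c-1}$. Truncating at an arbitrary level $M$ and decoupling the last variable gives
$$|\mathbb Eh_c(X_{\mathbf i})|\le C'\inf_{M>0}\big(Mb(j)+M^{1-p}\big)\le C'b(j)^{1-1/p}.$$
Therefore
$$\max_{k\le n}|\mathbb EU_k(h_c)|\le C'n^{c-1}\sum_{j\le n}b(j)^{1-1/p}=o(n^{c-1+1/p}).$$
The corollary follows from (1.1). ∎

To deduce the statement about [16], put $\alpha=1/2-1/p$. A polygonal line with mesh $1/n$ and supremum norm $A$ has α-Hölder seminorm at most $2An^\alpha$. Hence the polygonal interpolation of $n^{1/2-m}(R_k-\mathbb ER_k)$ tends to zero in probability, in the uniform norm when $p=2$ and in the α-Hölder norm when $p>2$. Only the linear term remains, and its treatment in [16] uses only the hypotheses on $h_1$.

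## 7. Proof of Theorem 5

We use two inequalities for Hilbert-valued martingale differences $d_j$; see Pinelis [19]. Write $\mathcal V=\sum_j\mathbb E_{j-1}|d_j|^2$.

- Burkholder–Rosenthal: $\mathbb E|\sum d_j|^4\le C\,\mathbb E\mathcal V^2+C\sum\mathbb E|d_j|^4$.
- Bernstein: if $|d_j|\le y$ and $\mathcal V\le v$ a.s., then $\mathbb P(\max_j|\sum_{l\le j}d_l|>u)\le2\exp\big(-u^2/(2v+2uy)\big)$.

In Steps 1 and 2 we work in the setting of Section 3.2, with $h$ canonical and $|h|\le M$. Put $\delta_\ell=\mathbb E(B\wedge\ell)^2/\ell$, which is at most $\mathbb EB$.

**Step 1: fourth moments.** We claim that
$$\mathbb E^*|U_J(h)|^4\le CM^4D^{2m},\qquad\sum_j\mathbb E^*\big(|d_j^a|^4+|\tilde d_j^a|^4\big)\le CM^4D^{2m}\delta_\ell.\tag{7.1}$$
We argue by induction on $m$. The first bound at order $m-a$ gives
$$\sup_y\mathbb E^*|g_j^a(y)|^4\le CM^4D^{2(m-a)},\tag{7.2}$$
which is trivial for $a=m$.

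Let $g$ be $g_j^a$ or $|g_j^a|$, and put $z_{\mathbf i}=g-\int g\,dP_{\mathbf i}$. The fourth moment of $d_j^a$ or $\tilde d_j^a$ is a sum, over quadruples of $a$-tuples in $J_j$, of terms $\mathbb EF(X_{\mathbf i^1},\dots,X_{\mathbf i^4})$, where
$$F(y^1,\dots,y^4)=\mathbb E^*\big[\langle z_{\mathbf i^1}(y^1),z_{\mathbf i^2}(y^2)\rangle\,\langle z_{\mathbf i^3}(y^3),z_{\mathbf i^4}(y^4)\rangle\big].$$
By (7.2), $|F|\le CM^4D^{2(m-a)}$. Also, $F$ integrates to zero against $P_{\mathbf i^u}$ in each variable $y^u$.

Following Yoshihara [23], let $k$ be the largest distance from one of the four tuples to the union of the other three. By (2.2), the term has absolute value at most $C\|F\|_\infty b(k)$. If $k<v$, then two distinct pairs of the $4a$ coordinates are at distance less than $v$. So there are at most $C\ell^{4a-2}v^2$ quadruples with $k<v$. Since $b(k)=\mathbb P(k<B\wedge\ell)$ for $k<\ell$, the sum of $b(k)$ over all quadruples is at most
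$$C\ell^{4a-2}\,\mathbb E(B\wedge\ell)^2=C\ell^{4a-1}\delta_\ell.$$
As $N\ell^{4a-1}\le D^{2a}$, the second bound in (7.1) follows.

For the first bound, (7.2) gives $\mathbb E^*\|g_j^a\|_{\nu_a}^4\le CM^4D^{2(m-a)}$. By Lemma 7 and Minkowski's inequality, both
$$\mathbb E^*\Big|\sum_j\mathbb E^*_{j-1}U_{J_j}(g_j^a)\Big|^4\quad\text{and}\quad\mathbb E^*\Big(\sum_j\mathbb E^*_{j-1}|d_j^a|^2\Big)^2$$
are at most $CM^4D^{2m}$. The Burkholder–Rosenthal inequality completes the induction.

**Step 2: an exponential bound.** For $\sigma>0$ with $\sigma\ge\|h\|_{\rho_m}$, and for $L\ge1$, we claim that
$$\mathbb P^*\big(U^*>C\sigma(DL)^{m/2}\big)\le C\zeta,\qquad\text{where }\zeta=e^{-L}+(M/\sigma)^4\delta_\ell.\tag{7.3}$$
Put $x=\sigma(DL)^{m/2}$ and $y=x/L$. Apply the induction hypothesis to the $L^2(\nu_a;\mathbb H)$-valued kernels used in Proposition 8. Outside an event of probability $C\zeta$, we get $\Lambda_a\le C\sigma(DL)^{(m-a)/2}$ for every $a$. The first term in (3.1) is then at most $Cx$, and the sums in (3.2) are at most $v=C_1x^2/L$.

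By (7.1) and Markov's inequality, $\mathbb P^*(\max_j|\tilde d_j^a|>x)\le C\zeta$.

Write $d_j^a=d_j'+d_j''$, where $d_j'$ and $d_j''$ are the conditionally centred versions of $d_j^a1_{|d_j^a|\le y}$ and $d_j^a1_{|d_j^a|>y}$. Since $xy\ge\sigma^2D^m$, Doob's inequality and (7.1) give
$$\mathbb P^*\Big(\max_j\Big|\sum_{l\le j}d_l''\Big|>x\Big)\le(xy)^{-2}\sum_j\mathbb E^*|d_j^a|^4\le C\zeta.$$
Finally, $|d_j'|\le2y$. Stop the martingale $\sum d_j'$ just before its predictable variation exceeds $v$; on the event above, this changes nothing. By Bernstein's inequality, the norm of the stopped martingale exceeds $C_2x$ with probability at most $2e^{-L}$, for a large enough constant $C_2$. With (3.1), this proves (7.3).

**Step 3: an almost sure bound.** Return to the kernel $h$ of Theorem 5. We claim that, for every bounded kernel $g$,
$$\limsup_n\frac{|U_n(h_r-g_r)|}{(n\log\log n)^{r/2}}\le C\|h-g\|_{(r)}\quad\text{a.s.}\tag{7.4}$$
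For $r=1$ this follows from Rio's theorem, quoted in Section 4.

Let $r\ge2$. There are levels $M_j\ge\sup|g|$ such that
$$\sum_jM_j^4\,\delta_{r2^j}<\infty,\qquad\sum_j\|Y1_{Y>M_j}\|_{(r)}^2<\infty.$$
If $Y$ is bounded, take $M_j$ to be a large constant and use $\sum_j(B\wedge r2^j)^2/(r2^j)\le4B$. In the other case $\delta_\ell$ decays polynomially, so $M_j=M_02^{\eta j}$ with small $\eta>0$ makes the first series converge. The second then converges because $\|Y\sqrt{\log_+Y}\|_{(r)}<\infty$.

Take $n=4^j$, $q=2^j$ and $L=2\log j$, and fix $\sigma_0>\|h-g\|_{(r)}$. Split $h-g$ into two parts.

- To the $r$-th projection of $(h-g)1_{|h|\le M_j}$, apply (3.4) and (7.3) at order $r$. By (2.3) and (2.4), we may take $\sigma=C\sigma_0$.
- To $(h-g)1_{|h|>M_j}$, which is at most $2|h|1_{|h|>M_j}$ in absolute value, apply Theorem 3 with $c=s=r$ and $x=\sigma_0n^{r/2}$.

Since $\sum_j2^jb(2^j)<\infty$, we obtain
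$$\sum_{j\ge2}\mathbb P\Big(\max_{k\le4^j}|U_k(h_r-g_r)|>C\sigma_0(4^j\log j)^{r/2}\Big)<\infty.$$
The Borel–Cantelli lemma gives (7.4).

**Step 4: the limit set.** The bound (4.3) is summable along $n=4^j$. So the terms with $c>r$ in (1.1) are almost surely negligible. It remains to show that the limit set of
$$A_n(h)=\frac{r!\,U_n(h_r)}{(2n\log\log n)^{r/2}}$$
is the closure $\mathcal K(h)$ of $\{\int h_r\,d\Gamma_f^{\otimes r}:f\text{ bounded},\ \Gamma(f,f)\le1\}$.

Let $g$ be elementary, with $g_r=\sum_uv_uf_u^{\otimes r}$ and the $f_u$ bounded and centred. Almost surely, the vectors $(U_n(f_u))_u/\sqrt{2n\log\log n}$ are bounded and have limit set
$$\{(\Gamma(f_u,f))_u:\Gamma(f,f)\le1\}.$$
This follows from Rio's theorem by Finkelstein's argument [14]. Directions of zero variance contribute nothing. In $\Gamma$-orthonormal coordinates, Rio's theorem in a countable dense set of directions shows that the limit set lies in the unit ball and contains the unit sphere. Adjoining an independent sequence of random signs as one more coordinate, and then projecting, gives the whole ball.

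By (4.2), $r!\,U_n(f_u^{\otimes r})=U_n(f_u)^r+o((n\log\log n)^{r/2})$ a.s. So $A_n(g)$ is bounded and has limit set $\mathcal K(g)$.

If $\Gamma(f,f)\le1$, then $|\Gamma(\phi,f)|\le\|\phi\|_\gamma$ for all $\phi$. So $\Gamma_f$ has a density of norm at most $1$ in $L^2(\gamma)$. By (2.3) and (2.4), the Hausdorff distance between $\mathcal K(g)$ and $\mathcal K(h)$ is at most $C\|h-g\|_{(r)}$. By (7.4), $A_n(h)$ is bounded, and the same estimate holds for the limit sets of $A_n(g)$ and $A_n(h)$. Letting $g\to h$ along a sequence given by Step 3 of Section 4 completes the proof. ∎
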